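\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Decay of Lei--Lin solutions]{Decay of global Lei--Lin solutions\\ by truncation of Fourier amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Benameur's theorem that every global solution of the three-dimensional Navier--Stokes equations in the Lei--Lin space $\X^{-1}$ tends to zero in $\X^{-1}$. We test the equation against the solution itself, with its Fourier amplitudes truncated at height $a/|\xi|$. This gives a Lyapunov functional for data of any size. No auxiliary solution is constructed, and no existence or uniqueness theorem is used.
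\end{abstract}

\maketitle

\section{Introduction}

Let $\nu>0$, let $\mathbb P$ be the Leray projection, and consider
\begin{equation}\tag{NS}
\partial_tu=\nu\Delta u-\mathbb P(u\cdot\nabla u),\qquad \dv u=0,
\end{equation}
for a real vector field $u$ on $[0,\infty)\times\R^3$. Here $u\cdot\nabla u=\dv(u\otimes u)$. We put $\hat f(\xi)=(2\pi)^{-3}\int e^{-ix\cdot\xi}f(x)\,dx$, so that $\widehat{fg}=\hat f*\hat g$. For $s=-1,0,1$, the space $\X^s$ is defined by the norm
\[
\|f\|_{s}=\int_{\R^3}|\xi|^s|\hat f(\xi)|\,d\xi .
\]

\begin{theorem}[Benameur \cite{B}]
Let $u\in C([0,\infty);\X^{-1})$ be a global solution of \textup{(NS)}. Then $\|u(t)\|_{-1}\to0$ as $t\to\infty$.
\end{theorem}

There is no assumption of smallness, of finite energy, or of any bound uniform in time.

The word \emph{solution} has the same meaning as in \cite{B}: it refers to the well-posedness class of Lei--Lin \cite{LL} and Zhang--Yin \cite{ZY}. The product $u\otimes u$ is not defined for a general element of $\X^{-1}$, and in that class it is defined because
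\begin{equation}\label{class}
u\in L^2(0,T;\X^0)\qquad\text{for every finite }T .
\end{equation}
In \cite[Theorems 1.1 and 1.2, and \S4]{B} this appears as $u\in L^1(0,T;\X^1)$, which implies \eqref{class} by \eqref{prod} below. Our proof applies to every mild or distributional solution of (NS) in $C([0,\infty);\X^{-1})$ satisfying \eqref{class}.

\subsection*{Previous work}
Lei and Lin \cite{LL} proved global existence when $\|u(0)\|_{-1}<\nu$. Zhang and Yin \cite{ZY} proved local existence and uniqueness for all data in $\X^{-1}$. Benameur proved the Theorem by the method of Gallagher, Iftimie and Planchon \cite{GIP}, which rests on Calder\'on's splitting \cite{C}. One writes the datum as a small part plus a part in $L^2$, solves (NS) globally from the small part, and estimates the energy of the difference between $u$ and this second solution. Decay results in smaller spaces were later obtained in \cite{BB,BJ,J}. For the Theorem itself, the proof in \cite{B} is the simplest earlier one that I know.

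\subsection*{What is new}
We split $u(t)=v(t)+w(t)$ at each time by an explicit formula, and neither piece is required to solve an equation. The new result is the Lyapunov inequality \eqref{key} for this splitting. It replaces three ingredients of the earlier proof:
\begin{enumerate}
\item[(i)] the small-data global existence theorem, which supplies the second solution;
\item[(ii)] the fact that the difference of two infinite-energy solutions stays in the energy space, which is needed for the energy estimate and is left implicit in \cite{B};
\item[(iii)] the Gronwall argument for the perturbed Navier--Stokes system.
\end{enumerate}
Uniqueness is not needed either. From \cite{GIP,B} we keep the idea that dissipation of a finite-energy part produces a time at which $u$ is small. From \cite{LL} we keep inequality \eqref{LL}, whose short proof is included. No result on the Navier--Stokes equations is quoted in what follows.

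\section{Proof of the Theorem}

Write $\langle f,g\rangle=\re\int\hat f\cdot\overline{\hat g}\,d\xi$ whenever the integral converges absolutely. We normalize $L^2$ by the measure $(2\pi)^{-3}dx$, so that this pairing is the inner product on real $L^2$ fields. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $F$ is locally absolutely continuous, $F'\le0$ a.e.\ on $\{F<c\}$, and $F(s)<c$, then $F(t)\le F(s)$ for all $t\ge s$.
\end{itemize}
Indeed, after time $s$ the function $F$ is nonincreasing until it first reaches $c$, so it never does.

\subsection*{Step 1. The Lei--Lin inequality}
If $\dv f=0$, the Fourier transform of $f\cdot\nabla f=\dv(f\otimes f)$ is bounded in modulus by $|\xi|\,(|\hat f|*|\hat f|)$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{prod}
\|f\cdot\nabla f\|_{-1}\le\|f\|_0^2\le\|f\|_{-1}\|f\|_1 .
\end{equation}
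So $N=\mathbb P(u\cdot\nabla u)$ lies in $L^1(0,T;\X^{-1})$ for every $T$. For a.e.\ $\xi$, (NS) says that $\hat u(\cdot,\xi)$ is locally absolutely continuous with $\partial_t\hat u+\nu|\xi|^2\hat u=-\hat N$. Hence $\partial_t|\hat u|+\nu|\xi|^2|\hat u|\le|\hat N|$ a.e. Dividing by $|\xi|$ and integrating, we get
\[
\|u(t)\|_{-1}+\nu\int_s^t\|u\|_1\le\|u(s)\|_{-1}+\int_s^t\|u\|_0^2\qquad(0\le s\le t).
\]
Thus $u\in L^1(0,T;\X^1)$, and then $\partial_tu\in L^1(0,T;\X^{-1})$ by (NS). In particular $\|u\|_{-1}$ is locally absolutely continuous, and by \eqref{prod}
\begin{equation}\label{LL}
\frac{d}{dt}\|u\|_{-1}+\bigl(\nu-\|u\|_{-1}\bigr)\|u\|_1\le0\qquad\text{a.e.}
\end{equation}

\subsection*{Step 2. The truncated inequality}
Fix $a>0$. At each time define
\[
\hat v=\frac{a\,\hat u}{\max(a,\,|\xi||\hat u|)},\qquad w=u-v,\qquad
E_a=\|w\|_{-1}+\frac1{2a}\|v\|_{L^2}^2 .
\]
The factor multiplying $\hat u$ is a scalar in $[0,1]$ and is even in $\xi$. So $v$ and $w$ are real and divergence free, and $|\hat v|+|\hat w|=|\hat u|$. Moreover
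\begin{equation}\label{clip}
|\hat v|\le\frac a{|\xi|},\qquad \hat w\cdot\overline{\hat v}=\frac a{|\xi|}\,|\hat w| ,
\end{equation}
because, wherever $\hat w\ne0$, the vector $\hat v$ has length $a/|\xi|$ and the same direction as $\hat w$. In terms of $u$ alone,
\begin{equation}\label{huber}
E_a=\int_{\R^3} h_{a/|\xi|}(\hat u)\,\frac{d\xi}{|\xi|},\qquad
h_r(z)=\begin{cases}|z|^2/(2r),&|z|\le r,\\ |z|-r/2,&|z|\ge r.\end{cases}
\end{equation}
We have $0\le h_r(z)\le|z|$, and $h_r(z)\to0$ as $r\to\infty$. So $E_a$ is finite, and by dominated convergence
\begin{equation}\label{small}
E_a(0)\to0\qquad\text{as }a\to\infty .
\end{equation}

\begin{lemma}
The function $E_a$ is locally absolutely continuous on $[0,\infty)$, and
\begin{equation}\label{key}
E_a'+\frac\nu a\|\nabla v\|_{L^2}^2+(\nu-2E_a)\|w\|_1\le0\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The function $h_r$ is $C^1$ on $\mathbb C^3=\R^6$, with gradient $z/\max(r,|z|)$. So the time derivative of $|\xi|^{-1}h_{a/|\xi|}(\hat u)$ is $a^{-1}\re(\partial_t\hat u\cdot\overline{\hat v})$. By \eqref{clip} its modulus is at most $|\partial_t\hat u|/|\xi|$, which is integrable on $[0,T]\times\R^3$ by Step~1. By Fubini's theorem $E_a$ is locally absolutely continuous, and since $\mathbb Pv=v$,
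\begin{equation}\label{test}
aE_a'=\langle\partial_tu,v\rangle=\nu\langle\Delta u,v\rangle-\langle u\cdot\nabla u,v\rangle\qquad\text{a.e.}
\end{equation}

For a.e.\ time we have $u\in\X^{-1}\cap\X^1$; fix such a time. Then $u,v,w$ are bounded with bounded gradients, and $v\in H^1$ because $|\hat v|^2\le a|\hat u|/|\xi|$. By \eqref{clip}, the viscous term is
\[
-\langle\Delta u,v\rangle=\int|\xi|^2\bigl(|\hat v|^2+\hat w\cdot\overline{\hat v}\bigr)\,d\xi=\|\nabla v\|_{L^2}^2+a\|w\|_1 .
\]
For the nonlinear term, write $u\cdot\nabla u=u\cdot\nabla v+v\cdot\nabla w+w\cdot\nabla w$. Then
\begin{align*}
\langle u\cdot\nabla v,v\rangle&=0
&&\text{since $\dv u=0$, $u\in L^\infty$ and $|v|^2\in W^{1,1}$,}\\
|\langle v\cdot\nabla w,v\rangle|&\le\|v\|_{L^2}^2\|w\|_1
&&\text{since $|v\cdot\nabla w|\le|v|\,\|w\|_1$ pointwise,}\\
|\langle w\cdot\nabla w,v\rangle|&\le a\|w\cdot\nabla w\|_{-1}\le a\|w\|_{-1}\|w\|_1
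&&\text{by \eqref{clip} and \eqref{prod}.}
\end{align*}
Hence $|\langle u\cdot\nabla u,v\rangle|\le2aE_a\|w\|_1$. Substituting into \eqref{test} and dividing by $a$ gives \eqref{key}.
\end{proof}

\subsection*{Step 3. Conclusion}
Let $0<\eps<\nu/3$. By \eqref{small}, choose $a$ with $E_a(0)\le\eps$. By \eqref{key} and $(*)$ with $c=\nu/2$, we have $E_a\le\eps$ at all times. Integrating \eqref{key} as well, we obtain
\[
\sup_{t\ge0}\|w(t)\|_{-1}\le\eps,\qquad \nu\int_0^\infty\|\nabla v\|_{L^2}^2\,dt\le a\eps .
\]
Put $R=\eps/(4\pi a)$. By the second bound there is a time $t_0\le1/(\nu R^2)$ at which $\|\nabla v\|_{L^2}^2\le a\eps R^2$. Use \eqref{clip} for $|\xi|\le R$ and the Cauchy--Schwarz inequality for $|\xi|>R$:
\[
\|v(t_0)\|_{-1}\le\int_{|\xi|\le R}\frac{a\,d\xi}{|\xi|^2}
+\Bigl(\int_{|\xi|>R}\frac{d\xi}{|\xi|^4}\Bigr)^{1/2}\|\nabla v(t_0)\|_{L^2}
\le4\pi aR+\sqrt{4\pi aR\,\eps}=2\eps .
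\]
Thus $\|u(t_0)\|_{-1}\le3\eps<\nu$. By \eqref{LL} and $(*)$ with $c=\nu$,
\[
\|u(t)\|_{-1}\le3\eps\qquad\text{for all }t\ge\frac{16\pi^2a^2}{\nu\eps^2}.
\]
Since $\eps$ can be taken arbitrarily small, the Theorem follows. \qed

\section{Origin of the functional}

The function $h_r$ is, up to a factor, Huber's loss function \cite{H}. It is also the Moreau envelope of the Euclidean norm \cite{M}: $h_r(z)=\min_y\{|z-y|+|y|^2/(2r)\}$. So at each time our pair $(v,w)$ minimizes $\|w\|_{-1}+\|v\|_{L^2}^2/(2a)$ among all splittings $u=v+w$. This is why the motion of the splitting contributes no term to \eqref{test}.

The family $E_a$ connects the Lei--Lin norm with the kinetic energy: $E_a\to\|u\|_{-1}$ as $a\to0$, and $aE_a\to\frac12\|u\|_{L^2}^2\in[0,\infty]$ as $a\to\infty$. Testing an equation against a truncation of its solution is a classical device in elliptic theory, associated with De Giorgi and Stampacchia. Here the truncation is applied to the Fourier transform.

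\end{document}
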